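\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\W{\mathrm{W}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\C{\mathbb{C}}
\def\NW{\widetilde{N_\W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Wilson operator without growth restrictions]{Nevanlinna Theory of the Wilson Operator without Growth Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D35; Secondary 30D30, 31A05, 39A05}
\keywords{Wilson divided-difference operator, second fundamental theorem, defect relation, Picard's theorem}

\begin{abstract}
Cheng and Chiang proved a Second Fundamental Theorem, a defect relation and a Picard theorem for the Wilson operator, for meromorphic functions of finite order. We prove a Second Fundamental Theorem with no growth restriction and find the exact range of the defect relation. Let $f$ be transcendental and outside the kernel of the operator, and put $\tau=\liminf r^{-1/2}\ln T(r,f)$. The Wilson ramification indices of $f$ sum to at most $1+e^\tau$, and this bound is attained for every $\tau$. The Wilson defects sum to at most $1+e^\tau+\min\{2,5\sinh(\tau/2)\}$. Thus the bound $2$ holds for $\tau=0$ and fails for every $\tau>0$. Picard's Theorem survives beyond this range: it holds for $\tau\le1/4$, and it fails at $\tau=\ln2$. In finite order, our error term is optimal on average.
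\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Wilson operator $\D_\W$ plays for the Wilson polynomials the part that $\frac{d}{dx}$ plays for the Jacobi polynomials \cite{AW}. Cheng and Chiang \cite{CC} showed that it also has its own value distribution theory, modelled on that of Halburd and Korhonen \cite{HK} for the shift. In this theory an $a$-point $x$ is discounted when $(\sqrt x+i)^2$ is again an $a$-point. Their main result \cite[Theorem 3.2]{CC} says that if $f\notin\ker\D_\W$ has finite order $\sigma$, then
\begin{equation}\label{old}
(q-2)T(r,f)\le\sum_{j=1}^q\NW(r,a_j)+O(r^{\sigma-\frac12+\varepsilon})+O(\ln r).
\end{equation}
For transcendental $f$ they deduced that $\sum_a\Theta_\W(a,f)\le2$, so that there are at most two Wilson exceptional values.

Some results are known in infinite order. Korhonen \cite{K} proved a Picard theorem for preimages that are forward invariant under an algebraic map. For $x\mapsto(\sqrt x+i)^2$ it requires hyper-order less than $\frac14$. For the shift, the logarithmic difference lemma of \cite{CF,HK} was extended to hyper-order less than one by Halburd, Korhonen and Tohge \cite{HKT}, and further in \cite{KTZZ}. The weakest hypothesis we know of is that of Zheng and Korhonen \cite{ZK}, namely $\liminf r^{-1}\ln T(r,f)=0$. For the function $f(z^2)$ it amounts to the vanishing of
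\[
\tau(f):=\liminf_{r\to\infty}\frac{\ln T(r,f)}{\sqrt r}.
\]
These extensions all rest on the smallness of a logarithmic difference, and this can fail once the type is positive.

In this paper we treat all values of $\tau(f)$. The case $\tau(f)=0$ is the Wilson counterpart of \cite{ZK}. For $\tau(f)>0$ we obtain a defect relation whose bound tends to $2$ with $\tau(f)$, and hence a three-value Picard theorem at positive type. To our knowledge this is new for the ordinary shift as well (see \S\ref{sec:disc}).

We also construct extremal functions. For the shift, $\exp(e^z)$ is the standard example \cite{HKT,K}. It does not transfer to $\D_\W$, because $f(z^2)$ has to be even. We use infinite products of Gamma quotients instead. One of them has three Wilson exceptional values and satisfies $T(r,f)\asymp2^{\sqrt r}/\sqrt r$.

The plan is as follows. We recall the definitions in \S\ref{sec:DW} and state the results in \S\ref{sec:main}. In \S\ref{sec:log} we estimate the logarithmic Wilson difference, and in \S\ref{sec:proofs} we prove the upper bounds. The examples are built in \S\ref{sec:ex}, and \S\ref{sec:disc} records what remains open.

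We use the following conventions.
\begin{enumerate}[(i)]
\item $T(r,f)$ is the Ahlfors--Shimizu characteristic, which differs from Nevanlinna's by $O(1)$. The symbols $m(r,a)$, $n(r,a)$ and $N(r,a)$ are as in \cite{Hay}.
\item $[a,b]$ is the chordal distance on $\hat\C$, normalized so that $[0,\infty]=1$.
\item $\av{g}_t$ is the mean of $g$ over $|z|=t$, and $g_\pm(z):=g(z\pm\frac i2)$.
\item $dA$ is area measure, and a function $g$ is identified with the measure $g\,dA$.
\item The constants $C$, and the implied constants, may depend on $f$ and on the values $a_j$.
\end{enumerate}

\section{The Wilson Operator}\label{sec:DW}

Let $\sqrt x$ be the square root of $x$ that lies in $H:=\{\mathfrak Rz>0\}\cup i[0,\infty)$. Put
\[
x^\pm:=\Big(\sqrt x\pm\frac i2\Big)^2,\qquad(\D_\W f)(x):=\frac{f(x^+)-f(x^-)}{2i\sqrt x}.
\]
Then $x^{++}=(\sqrt x+i)^2$, and $\D_\W f$ is meromorphic whenever $f$ is \cite[\S2]{CC}. The following notions are those of \cite[\S5]{CC}.

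\begin{definition}
Let $f\notin\ker\D_\W$ be meromorphic and let $x$ be an $a$-point of multiplicity $m(x)$. Let $k(x)\ge0$ be the order of the zero at $x^+$ of $\D_\W f$, or of $\D_\W(1/f)$ if $a=\infty$, with $k(x)=0$ if there is no zero there. Summing over the $a$-points in $|x|\le r$, put
\[
n_\W(r,a):=\sum k(x),\qquad\widetilde{n_\W}(r,a):=\sum\max\{0,m(x)-k(x)\}.
\]
Let $N_\W(r,a)$ and $\NW(r,a)$ be the corresponding integrated counting functions. The \textbf{\textit{Wilson ramification index}} and the \textbf{\textit{Wilson defect}} of $a$ are
\[
\vartheta_\W(a,f):=\liminf_{r\to\infty}\frac{N_\W(r,a)}{T(r,f)},\qquad
\Theta_\W(a,f):=1-\limsup_{r\to\infty}\frac{\NW(r,a)}{T(r,f)}.
\]
\end{definition}

Clearly
\begin{equation}\label{triv}
N(r,a)-N_\W(r,a)\le\NW(r,a)\le N(r,a)\qquad(r\ge1).
\end{equation}
We call an $a$-point $x\ne0$ \textit{paired} if $x^{++}$ is an $a$-point of at least the same multiplicity. In that case $k(x)\ge m(x)$.

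A \textit{Wilson $a$-sequence} is a sequence $x_0,x_0^{++},\dots$ of $a$-points with non-decreasing multiplicities that cannot be extended backwards. The value $a$ is a \textit{Wilson exceptional value} if all but finitely many $a$-points lie in such sequences. Then $\widetilde{n_\W}(r,a)$ is bounded, and so $\Theta_\W(a,f)=1$ if $f$ is transcendental.

\section{Main Results}\label{sec:main}

Put
\[
B(r):=\ln r+\int_1^r\frac{T(\rho,f)}{\rho^{3/2}}\,d\rho.
\]
Since $T$ is increasing, $B(r)=o(T(r,f))$ for every transcendental $f$.

\begin{theorem}\label{SFT}\textup{(Second Fundamental Theorem)}
Let $f\notin\ker\D_\W$ be any meromorphic function, and let $a_1,\dots,a_q\in\hat\C$ be distinct. There is a function $E\ge0$ such that
\[
(q-2)T(r,f)\le\sum_{j=1}^q\NW(r,a_j)+E(r)\qquad(r\ge1),
\]
and such that, whenever $8\le L\le t$,
\begin{align}
E(t^2)&\le C\Big(\frac{\ln L}{L}\,T\big((t+L)^2,f\big)+B(t^2)\Big),\label{E1}\\
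\frac1L\int_t^{t+L}E(s^2)\,ds&\le C\Big(\frac1L\,T\big((t+2L)^2,f\big)+B(t^2)\Big).\label{E2}
\end{align}
\end{theorem}

The first part of the next corollary contains \eqref{old}.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item If $T(r,f)=O(r^\sigma)$, then
\[
E(r)=O\big((r^{\sigma-\frac12}+1)\ln r\big)\quad\text{and}\quad\frac1r\int_r^{4r}E(\rho)\,d\rho=O(r^{\sigma-\frac12}+\ln r).
\]
\item Let $f$ be transcendental and $\varepsilon>0$. The set where $E(r)>\varepsilon T(r,f)$ has lower density zero if $\tau(f)=0$, and density zero if $\ln T(r,f)=o(\sqrt r)$.
\end{enumerate}
\end{corollary}

For positive $\tau(f)$ the error is no longer negligible. The next result measures its effect.

\begin{theorem}\label{defect}\textup{(Defect relations)}
Let $f\notin\ker\D_\W$ be a transcendental meromorphic function with $\tau=\tau(f)<\infty$. Then
\begin{align}
\sum_{a\in\hat\C}\vartheta_\W(a,f)&\le1+e^\tau,\label{D1}\\
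\sum_{a\in\hat\C}\Theta_\W(a,f)&\le1+e^\tau+\min\Big\{2,\ 5\sinh\frac\tau2\Big\}.\label{D2}
\end{align}
\end{theorem}

\begin{theorem}\label{picard}\textup{(Picard's Theorem)}
Let $f\notin\ker\D_\W$ be a transcendental meromorphic function with $q\ge3$ distinct Wilson exceptional values. Then $\tau(f)>\frac14$ and $e^{\tau(f)}\ge q-3$. If each of these values satisfies $m(r,a)=o(T(r,f))$, then $\tau(f)\ge\ln(q-1)$.
\end{theorem}

The last theorem shows that \eqref{D1} and the final assertion of Theorem \ref{picard} are sharp. It also shows that the relation $\sum\Theta_\W\le2$ holds for all transcendental $f\notin\ker\D_\W$ with $\tau(f)=\tau$ if and only if $\tau=0$, and that the mean estimate in Corollary \ref{cor}(i) is optimal for $\sigma>\frac12$.

\begin{theorem}\label{sharp}\textup{(Extremal functions)}
Each of the following is satisfied by some transcendental meromorphic function $f\notin\ker\D_\W$.
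\begin{enumerate}[(i)]
\item Given $\tau>0$: $\ln T(r,f)\sim\tau\sqrt r$, and
\[
\sum_a\vartheta_\W(a,f)=1+e^\tau\le\sum_a\Theta_\W(a,f).
\]
\item Given $q\ge3$: $T(r,f)\asymp(q-1)^{\sqrt r}/\sqrt r$, and $f$ has $q$ Wilson exceptional values, each with $m(r,a)=O(\ln r)$.
\item Given $\sigma>\frac12$: $T(r,f)\asymp r^\sigma$, and for some $c>0$ and all large $r$,
\[
T(r,f)\ge\NW(r,0)+\NW(r,2)+\NW(r,\infty)+c\,r^{\sigma-\frac12}.
\]
\end{enumerate}
\end{theorem}

\section{Lemma on Logarithmic Wilson Difference}\label{sec:log}

We work in the variable $z=\sqrt x$ and, as in \cite{ZK}, with differences of subharmonic functions. Let $f=f_1/f_0$ be non-constant, where $f_0,f_1$ are entire without common zeros. Put $F_k(z)=f_k(z^2)$, $F=F_1/F_0$, and
\[
\T(t):=T(t^2,f),\qquad u:=\tfrac12\ln(|F_0|^2+|F_1|^2),\qquad v_a:=\ln\frac1{[F,a]}\ge0.
\]
The function $u$ is smooth and subharmonic. The function $u-v_a$ is subharmonic too, being the logarithm of the modulus of a linear combination of $F_0$ and $F_1$. For $t\ge1$,
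\begin{equation}\label{means}
\av u_t=\T(t)+u(0),\qquad\av{v_a}_t=\T(t)-N(t^2,a)+O(1),\qquad1+\ln t\le C\T(t).
\end{equation}

For $\ell>0$, define two kernels on $|w|<\ell$, and extend them by zero:
\[
\chi_\ell(w):=\frac1{\pi\ell^2},\qquad g_\ell(w):=\frac1{2\pi}\Big(\ln\frac\ell{|w|}-\frac12+\frac{|w|^2}{2\ell^2}\Big).
\]
We have $\Delta g_\ell=\chi_\ell-\delta_0$. Hence every difference $h$ of subharmonic functions satisfies
\begin{equation}\label{rep}
h=\chi_\ell*h-g_\ell*\Delta h.
\end{equation}

\begin{lemma}\label{shift}
Let $a\in\hat\C$, $|c|\le\frac12$ and $h(z)=|v_a(z+c)-v_a(z)|$. For $8\le L\le t$,
\[
\av h_t\le C\frac{\ln L}L\,\T(t+L)\qquad\text{and}\qquad\int_t^{t+L}\av h_s\,ds\le C\,\T(t+2L).
\]
\end{lemma}

\begin{proof}
Take $\ell=L/4$ in \eqref{rep}. Away from a discrete set, this gives
\[
h\le K_1*v_a+K_2*|\Delta v_a|.
\]
Here $K_1$ equals $1/(\pi\ell^2)$ on $\ell-\frac12\le|w|\le\ell+\frac12$ and vanishes elsewhere, and $K_2(w)=|g_\ell(w+c)-g_\ell(w)|$.

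The kernel $K_1$ is radial and has integral $2/\ell$. So \eqref{means} gives
\[
\av{K_1*v_a}_s\le\frac CL\,\T(s+L)\qquad(s\ge t),
\]
which suffices for both estimates.

The kernel $K_2$ vanishes for $|w|\ge L/2$. It is at most $C/|w|$ for $|w|\ge1$, and at most $C(1+|\ln|w||+|\ln|w+c||)$ for $|w|\le1$. A circle meets a disk of radius $R$ in an arc of length at most $2\pi R$. Therefore, uniformly in $\zeta$,
\[
\int_{|z|=t}K_2(z-\zeta)\,|dz|\le C\ln L,\qquad\int K_2\,dA\le CL.
\]
Jensen's formula for $u$ and for $u-v_a$ gives
\[
|\Delta v_a|\big(\{|z|\le s+\tfrac L2\}\big)\le C\frac tL\,\T(s+L)\qquad(t\le s\le t+L).
\]
Using this with $s=t$ and with $s=t+L$, we obtain
\begin{align*}
\av{K_2*|\Delta v_a|}_t&\le C\frac{\ln L}t\cdot\frac tL\,\T(t+L),\\
\int_t^{t+L}\av{K_2*|\Delta v_a|}_s\,ds&\le C\frac Lt\cdot\frac tL\,\T(t+2L).\qedhere
\end{align*}
\end{proof}

Since $\ln|F|=v_\infty-v_0$, the lemma yields the following extension of \cite[Theorem 4.1]{CC}.

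\begin{theorem}
For every non-constant meromorphic function $f$ and $8\le L\le\sqrt r$,
\[
m\Big(r,\frac{\D_\W f}f\Big)\le C\frac{\ln L}L\,T\big((\sqrt r+L)^2,f\big).
\]
\end{theorem}

\section{Proofs of Main Results}\label{sec:proofs}

Fix $f\notin\ker\D_\W$ and distinct values $a_1,\dots,a_q$. Write $v_j=v_{a_j}$ and
\[
V:=\sum_jv_j,\qquad M:=\sum_j\min\{v_{j,+},v_{j,-}\},\qquad\Sigma(t):=\sum_jN_\W(t^2,a_j).
\]
Choose $c_0>0$ so large that the open sets $O_j:=\{v_j>c_0\}$ are pairwise disjoint.

\subsection{A fundamental inequality}

The following inequality needs no estimate of a logarithmic difference. It uses the Casorati determinant, as in \cite{HKT}.

\begin{lemma}\label{fund}
Let $J(t):=B(t^2)+\T(t+1)/t$. For $t\ge2$,
\begin{equation}\label{F1}
\Sigma(t-\tfrac12)+\av M_t\le\T(t+\tfrac12)+\T(t-\tfrac12)+CJ(t).
\end{equation}
Moreover, for $8\le L\le t$,
\begin{equation}\label{F2}
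\Sigma(t)-\Sigma(t-\tfrac12)+\T(t+\tfrac12)-\T(t)\le\frac CL\,\T(t+L).
\end{equation}
\end{lemma}

\begin{proof}
The entire function $W:=F_{0,-}F_{1,+}-F_{1,-}F_{0,+}$ is odd, and
\[
W(w)=2iw\,F_{0,-}F_{0,+}\,(\D_\W f)(w^2)=-2iw\,F_{1,-}F_{1,+}\,\big(\D_\W(1/f)\big)(w^2).
\]
In particular $W\not\equiv0$. Let $n_0(s)$ count its zeros in $|w|\le s$, and put $N_0(t)=\int_1^tn_0(s)s^{-1}ds$.

If $x$ is an $a_j$-point, then $w=\sqrt x+\frac i2$ lies in $H\setminus\{0\}$, and $W$ vanishes to order at least $k(x)$ at both $w$ and $-w$. Hence
\begin{equation}\label{count}
2\sum_jn_\W(s^2,a_j)\le n_0(s+\tfrac12).
\end{equation}
As $(s-\frac12)^{-1}\le s^{-1}+s^{-2}$ for $s\ge1$, integration gives
\begin{equation}\label{a}
\Sigma(t-\tfrac12)\le N_0(t)+\int_1^t\frac{n_0(s)}{s^2}\,ds+O(1).
\end{equation}

Next, $\ln|W|=u_++u_-+\ln[F_+,F_-]$. By the triangle inequality,
\[
[F_+,F_-]\le2\exp(-\min\{v_{j,+},v_{j,-}\})\qquad\text{for each }j.
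\]
At each point, at most one of these minima exceeds $c_0$. So Jensen's formula gives
\begin{equation}\label{b}
N_0(t)+\av M_t\le\av{u_++u_-}_t+O(1).
\end{equation}

Put $\mu=\Delta u/2\pi$, $\mu(s)=\mu(\{|\zeta|\le s\})$ and $h(s)=\ln^+(t/s)$. Then $\T(t)=\int_0^t\mu(s)s^{-1}ds$, and
\[
\av{u_++u_-}_t=\int\big[h(|\zeta+\tfrac i2|)+h(|\zeta-\tfrac i2|)\big]\,d\mu(\zeta)+O(1).
\]
The disk $|\zeta|\le1$ contributes $O(\ln t)$. Outside it we have $|\zeta\pm\frac i2|\ge|\zeta|\pm b$, where $b=\mathfrak I\zeta/(2|\zeta|)\in[-\frac12,\frac12]$. Since $h$ is decreasing and convex, the integrand there is at most $h(|\zeta|+\frac12)+h(|\zeta|-\frac12)$. Consequently
\begin{equation}\label{c}
\av{u_++u_-}_t\le\sum_{c=\pm1/2}\int_1^{t+c}\frac{\mu(s)}{s-c}\,ds+O(\ln t).
\end{equation}
The sum on the right is at most
\[
\T(t+\tfrac12)+\T(t-\tfrac12)+\int_1^{t+1/2}\frac{\mu(s)}{s^2}\,ds.
\]

In particular, \eqref{b} and \eqref{c} give $N_0(s)\le C\T(s+\frac12)$ for $s\ge1$. Integration by parts now shows that the integrals of $n_0(s)s^{-2}$ and $\mu(s)s^{-2}$ above are $O(J(t))$. Combining \eqref{a}, \eqref{b} and \eqref{c} proves \eqref{F1}.

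Finally, by \eqref{count}, the left side of \eqref{F2} is at most $C\big(n_0(t+\frac12)+\mu(t+\frac12)\big)/t$. Both $n_0(t+\frac12)$ and $\mu(t+\frac12)$ are at most $C(t/L)\T(t+L)$, and \eqref{F2} follows.
\end{proof}

\subsection{Proofs of Theorem \ref{SFT} and Corollary \ref{cor}}

Let $E(r)$ be the positive part of
\[
(q-2)T(r,f)-\sum_j\big[N(r,a_j)-N_\W(r,a_j)\big].
\]
The first assertion of the theorem follows from \eqref{triv}. By \eqref{means}, for $r=t^2$ the displayed quantity equals $\Sigma(t)+\av V_t-2\T(t)+O(1)$. Also
\[
V-M\le\sum_j\big(|v_{j,+}-v_j|+|v_{j,-}-v_j|\big).
\]
Thus Lemma \ref{fund} gives, for $8\le L\le t$,
\[
E(t^2)\le\sum_j\big\langle|v_{j,+}-v_j|+|v_{j,-}-v_j|\big\rangle_t+\frac CL\,\T(t+L)+CB(t^2).
\]
Now \eqref{E1} follows from the first estimate of Lemma \ref{shift}. The second estimate gives \eqref{E2}, because $B(s^2)\le C\big(B(t^2)+\T(t+L)/L\big)$ for $t\le s\le t+L$.

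For Corollary \ref{cor}(i), take $L=t$. For (ii), fix $L$ so large that $2C\ln L/L<\varepsilon$, with $C$ as in \eqref{E1}. For large $t$, the inequality $E(t^2)>\varepsilon\T(t)$ then forces $\T(t+L)>2\T(t)$. Since
\[
\int_1^R\ln\frac{\T(t+L)}{\T(t)}\,dt\le L\ln\frac{\T(R+L)}{\T(1)},
\]
the corresponding values $r=t^2\le R^2$ form a set of measure $O(R\ln\T(R+L))$. Both claims follow. \qed

\subsection{An averaging functional}

From now on $f$ is transcendental and $\tau=\tau(f)<\infty$. We construct a mean under which $\T$ behaves exactly like $e^{\tau t}$. It serves the same purpose as P\'olya peaks, and it is built from intervals of F\o lner type. Put $G(t)=e^{-\tau t}\T(t)$.

\begin{lemma}\label{folner}
For each positive integer $k$ there are $4k\le b_k<c_k$ such that $Z_k:=\int_{b_k}^{c_k}G\,dt$ satisfies
\[
\int_{b_k-k}^{b_k+k}G\,dt+\int_{c_k-k}^{c_k+k}G\,dt\le\frac{Z_k}k.
\]
\end{lemma}

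\begin{proof}
Let $\gamma_n$ be the integral of $G$ over $|t-2kn|\le k$. The definition of $\tau$ and the monotonicity of $\T$ give $\liminf n^{-1}\ln\gamma_n=0$. It is enough to find $2\le m<n$ with
\[
\gamma_m+\gamma_n\le\frac1k\sum_{m<j<n}\gamma_j.
\]
Suppose there are none. If $\sum\gamma_j=\infty$, then $\gamma_n\ge\frac1{2k}\sum_{2<j<n}\gamma_j$ for all large $n$, so $\gamma_n$ grows exponentially. If $\sum\gamma_j<\infty$, then letting $n\to\infty$ gives $\gamma_m\ge\frac1k\sum_{j>m}\gamma_j$ for all $m\ge2$, so $\gamma_m$ decays exponentially. Both conclusions are impossible.
\end{proof}

Choose smooth functions $0\le\eta_k\le1$ that equal $1$ on $[b_k,c_k]$, are supported in $[b_k-1,c_k+1]$, and have uniformly bounded first and second derivatives. Call a signed measure $\omega$ \textit{admissible} if, for some $C$ and all large $t$,
\[
|\omega|\big(\{t\le|z|\le t+1\}\big)\le Ct\,\T(t+C).
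\]
For such $\omega$ define
\[
\Lambda(\omega):=\lim_k\int\phi_k\,d\omega,\qquad\phi_k(z):=\frac{\eta_k(|z|)\,e^{-\tau|z|}}{2\pi Z_k|z|},
\]
where the limit is taken along a fixed free ultrafilter.

\begin{lemma}\label{Lambda}
$\Lambda$ is a finite positive linear functional with the following properties.
\begin{enumerate}[(i)]
\item For an admissible function $g$, the number $\Lambda(g)$ depends only on the means $\av g_t$ for large $t$. We have $\Lambda(\T(|z|))=1$, and for radial admissible $g$ and real $s$,
\[
\Lambda\big(g(|z|+s)\big)=e^{\tau s}\Lambda\big(g(|z|)\big).
\]
In particular, $\Lambda(g)=0$ if $\av{|g|}_t=o(\T(t+1))$.
\item If $\omega\ge0$ is admissible and $K\ge0$ is an even finite measure with compact support, then
\[
K(\C)\,\Lambda(\omega)\le\Lambda(K*\omega)\le\Lambda(\omega)\int\cosh(\tau|w|)\,dK(w).
\]
\item Let $h$ be locally integrable, with $|\av h_t|\le C\T(t+C)$ for large $t$. Suppose that $\Delta h\ge-\omega$ for some admissible $\omega\ge0$. Then $\Delta h$ is admissible, and $\Lambda(\Delta h)=\tau^2\Lambda(\av h_{|z|})$.
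\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega$ be admissible. Consider the \textit{boundary zones}, which consist of the points within a fixed distance of the circles $|z|=b_k$ and $|z|=c_k$. By Lemma \ref{folner}, the integral of $Z_k^{-1}|z|^{-1}e^{-\tau|z|}\,d|\omega|$ over these zones tends to $0$, while its integral over $b_k\le|z|\le c_k$ stays bounded. So $\Lambda$ is finite, and we may ignore the zones.

Part (i) now follows from
\[
\int\phi_kg\,dA=\frac1{Z_k}\int\eta_k(t)e^{-\tau t}\av g_t\,dt.
\]
Between the zones we have, uniformly for bounded $w$,
\begin{align*}
\phi_k(z+w)+\phi_k(z-w)&=\Big(2\cosh\frac{\tau\,\mathfrak R(w\bar z)}{|z|}+o(1)\Big)\phi_k(z),\\
\Delta\phi_k(z)&=(\tau^2+o(1))\,\phi_k(z).
\end{align*}
The first relation gives (ii). The second gives the formula in (iii), since $\int\phi_k\,\Delta h=\int h\,\Delta\phi_k\,dA$ and $\phi_k$ is radial. To see that $\Delta h$ is admissible, integrate the positive measure $\Delta h+\omega$ against $\eta(|z|-t)$, where $\eta\ge0$ is a fixed smooth bump function equal to $1$ on $[0,1]$.
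\end{proof}

\subsection{The total variation of the proximity functions}

Put
\[
d:=\Lambda(V),\qquad\Omega:=\sum_j|v_{j,+}-v_{j,-}|.
\]
Estimating the terms of $\Omega$ one by one would give a bound that grows with $q$, which is useless for a defect relation when $\tau>0$. We avoid this by replacing $V$ with a nearby function whose Laplacian is essentially at most $2\Delta u$. The idea of taking a minimum of potentials for this purpose comes from Eremenko and Sodin \cite{ES}.

\begin{lemma}\label{var}
We have $d\le2$ and $\Lambda(\Omega)\le10\sinh(\tau/2)$.
\end{lemma}

\begin{proof}
Let $F^\#=|F'|/(1+|F|^2)$, and put
\[
V_0:=\ln\frac1{F^\#}=2u-\ln|F_0F_1'-F_1F_0'|,\qquad U:=\min\{V,V_0\}.
\]

\textit{Step 1: $U$ is close to $V$.} We have $V-U=\ln^+(F^\#e^V)$ and $e^V\le C\sum_j[F,a_j]^{-1}$. Also $F^\#/[F,a]\le C|F'/(F-a)|$ for finite $a$, and $F^\#/[F,\infty]\le|F'/F|$.

The classical lemma on the logarithmic derivative \cite[Lemma 2.3]{Hay}, with outer radius $t+1$, states that
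\[
m(t,g'/g)=O\big(\ln^+T(t+1,g)+\ln t\big)
\]
for each non-constant meromorphic $g$, with no exceptional set. Hence $\av{V-U}_t=o(\T(t+1))$. It follows that
\[
\Lambda(V-U)=0,\qquad\Lambda(U)=\Lambda(|U|)=d.
\]
By Jensen's formula, $\av U_t\le\av{V_0}_t\le2\T(t)+O(1)$. Thus $d\le2$.

\textit{Step 2: the Laplacian of $U$.} Let $\Psi=2u+2q|z|^2$. Then $V_0-\Psi$ is superharmonic in $\C$. On the open set $\{F^\#<2\}$ we have
\[
\Delta V\le q\Delta u=2q(F^\#)^2\le8q.
\]
So $V-\Psi$ is superharmonic there, and hence so is $U-\Psi$. On the open set $\{F^\#>1\}$ we have $V_0<0\le V$, so that $U=V_0$. These two sets cover $\C$. Therefore
\[
\omega:=2\Delta u+8q-\Delta U\ge0.
\]
Apply Lemma \ref{Lambda}(iii) to $u$ and then to $-U$. It gives $\Lambda(\Delta u)=\tau^2$ and $\Lambda(\Delta U)=\tau^2d$. Since $\Lambda(1)=0$, we obtain
\[
\Lambda(|\Delta U|)\le\Lambda(\omega+2\Delta u+8q)=(4-d)\tau^2.
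\]

\textit{Step 3: the gradient of $U$.} Let $\partial$ denote differentiation in the direction $i$. By \eqref{rep},
\[
|\partial U|\le|\partial\chi_\ell|*|U|+|\partial g_\ell|*|\Delta U|.
\]
The even measure $|\partial\chi_\ell|$ lies on $|w|=\ell$ and has mass $4/(\pi\ell)$. For $s<\ell$,
\[
|\partial g_\ell|(se^{i\theta})=\frac{|\sin\theta|}{2\pi s}\Big(1-\frac{s^2}{\ell^2}\Big).
\]
So Lemma \ref{Lambda}(ii) yields
\[
\Lambda(|\partial U|)\le\frac{4d}{\pi\ell}\cosh(\tau\ell)+\frac2\pi(4-d)\tau^2\int_0^\ell\Big(1-\frac{s^2}{\ell^2}\Big)\cosh(\tau s)\,ds.
\]
If $\tau=0$, let $\ell\to\infty$. If $\tau>0$, take $\ell=1/\tau$ and use $\int_0^1(1-s^2)\cosh s\,ds=2/e$. In both cases, since $d\le2$,
\begin{equation}\label{grad}
\Lambda(|\partial U|)\le\frac{4\tau}\pi\Big(d\cosh1+\frac{4-d}e\Big)\le\frac{8\tau}\pi\Big(\cosh1+\frac1e\Big)\le5\tau.
\end{equation}

\textit{Step 4: from $U$ to $\Omega$.} We claim that, for almost every $z$,
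\begin{equation}\label{seg}
\Omega(z)\le\int_{-1/2}^{1/2}|\partial U(z+is)|\,ds+(V-U)_+(z)+(V-U)_-(z)+2qc_0.
\end{equation}
Note that $U$ is locally Lipschitz outside a discrete set, so it is absolutely continuous on almost every vertical line.

Suppose first that the points $z\pm\frac i2$ lie in two different sets $O_j$. The segment joining them then contains a point $\zeta$ outside all the $O_j$, and there $U(\zeta)\le V(\zeta)\le qc_0$. So the integral in \eqref{seg} is at least $U_++U_--2qc_0$. As $\Omega\le V_++V_-$, the claim follows.

In the remaining case, all the $v_j$ but one are at most $c_0$ at both endpoints. Then $\Omega\le|V_+-V_-|+2qc_0$, while the integral is at least $|U_+-U_-|$. This proves \eqref{seg}.

Finally, apply $\Lambda$ to \eqref{seg}. By Lemma \ref{Lambda}(ii), Step 1 and \eqref{grad},
\[
\Lambda(\Omega)\le5\tau\int_{-1/2}^{1/2}\cosh(\tau s)\,ds=10\sinh\frac\tau2.\qedhere
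\]
\end{proof}

\subsection{Proofs of Theorems \ref{defect} and \ref{picard}}

By \eqref{F1}, the function $\Sigma(|z|)$ is admissible. Put $P:=\Lambda(\Sigma(|z|))$. Since $J(t)=o(\T(t+1))$, applying $\Lambda$ to \eqref{F1} gives
\[
e^{-\tau/2}P+\Lambda(M)\le e^{\tau/2}+e^{-\tau/2}.
\]
As $\Lambda(M)\ge0$, we get
\begin{equation}\label{PM}
P+\Lambda(M)\le1+e^\tau.
\end{equation}
The positivity of $\Lambda$ gives $\sum_j\vartheta_\W(a_j,f)\le P$. The $a_j$ were arbitrary, so \eqref{D1} follows.

By \eqref{triv} and \eqref{means},
\[
N_\W(t^2,a_j)+\av{v_j}_t\ge\T(t)-\NW(t^2,a_j)-O(1)\ge\big(\Theta_\W(a_j,f)-o(1)\big)\T(t).
\]
Summing over $j$ and using \eqref{PM}, we obtain
\[
\sum_j\Theta_\W(a_j,f)\le P+d\le1+e^\tau+d-\Lambda(M).
\]
Now $M=\frac12(V_++V_-)-\frac12\Omega$. So Lemma \ref{Lambda}(ii) gives $\Lambda(M)\ge d-\frac12\Lambda(\Omega)$. By Lemma \ref{var}, the difference $d-\Lambda(M)$ is at most $2$ and at most $5\sinh(\tau/2)$. This proves \eqref{D2}.

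For Theorem \ref{picard} we may assume that $\tau(f)<\infty$. Each exceptional value has $\Theta_\W(a,f)=1$. The first two assertions therefore follow from \eqref{D2}, because
\[
1+e^{1/4}+5\sinh\tfrac18<2.92<3.
\]
If also $m(r,a)=o(T(r,f))$, then \eqref{triv} gives $\vartheta_\W(a,f)\ge1$. So \eqref{D1} gives the last assertion. \qed

\section{Functions with Prescribed Paired Points}\label{sec:ex}

Theorem \ref{sharp} will follow from one construction, in which we may prescribe freely which points are to be paired.

\begin{proposition}\label{constr}
Let $a_1>\dots>a_s>1$. Let $S_1,\dots,S_s$ be sets of positive integers with infinite union, and put $S_j(n):=\#(S_j\cap[1,n])$. There is a transcendental meromorphic function $f\notin\ker\D_\W$ such that, with $\nu(y):=n(y^2,\infty)$:
\begin{enumerate}[(i)]
\item $N(r,a)=T(r,f)+O(\ln r)$ for every $a\in[0,\infty]$;
\item all zeros and poles are paired, and $0$ and $\infty$ are Wilson exceptional values;
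\item at least $S_j(\nu(y))-1$ of the $a_j$-points in $|x|\le y^2$ are paired, and $a_j$ is a Wilson exceptional value if $S_j$ contains all positive integers;
\item $\nu(y+1)-\nu(y)=\sum_jS_j(\nu(y))+O(1)$.
\end{enumerate}
\end{proposition}

\subsection{Interlacing products}

We write $x=-y^2$. For $y>0$ we have $\sqrt x=iy$, so the map $x\mapsto x^{++}$ becomes $y\mapsto y+1$. For an interval $I=[\alpha,\beta]\subset[1,\infty)$ of length less than $1$, put
\[
\Pi_I(y):=\prod_{m=0}^\infty\frac{1-y^2/(\alpha+m)^2}{1-y^2/(\beta+m)^2}
=\frac{\Gamma(\alpha)^2\,\Gamma(\beta-y)\Gamma(\beta+y)}{\Gamma(\beta)^2\,\Gamma(\alpha-y)\Gamma(\alpha+y)}.
\]
This is a quotient of two of the products in \cite[Example 5.9(i)]{CC}. It satisfies
\begin{equation}\label{ratio}
\frac{\Pi_I(y+1)}{\Pi_I(y)}=\frac{\alpha-1-y}{\beta-1-y}\cdot\frac{\beta+y}{\alpha+y},
\end{equation}
and this ratio exceeds $1$ for $y>\beta-1$. Differentiating each factor with respect to its endpoint shows that
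\begin{equation}\label{small}
|\ln\Pi_I(y)|\le C_R(\beta-\alpha)\qquad(|y|\le R,\ \alpha\ge2R).
\end{equation}

Let $I_k=[\alpha_k,\beta_k]$, $k\ge0$, be such intervals, with the sets $I_k+\mathbb Z$ pairwise disjoint. If there are infinitely many, assume that $\alpha_k\to\infty$ and $\sum(\beta_k-\alpha_k)<\infty$. By \eqref{small}, the formula
\[
f(-y^2)=\Phi(y):=\prod_k\Pi_{I_k}(y)
\]
defines a meromorphic function $f$. The intervals $I_k+m$, $m\ge0$, are disjoint. We call the components of their complement in $(0,\infty)$ the \textit{gaps}, and number them $0,1,2,\dots$ from the left.

The zeros and poles of $f$ are simple, negative and interlacing, so we are in a classical situation \cite[Ch.~VII]{Lev}. For $\mathfrak Ix>0$, the argument of $f(x)$ is the total angle subtended at $x$ by disjoint real intervals, so it lies in $(0,\pi)$. Thus $f$ takes real values only on the real axis. Carath\'eodory's inequality for a half-plane \cite[Ch.~I]{Lev} gives $|f(x)|\le C|x|^2/|\mathfrak Ix|$ for $|x|\ge1$. Hence $m(r,f)=O(\ln r)$.

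The function $\Phi$ is negative inside the intervals. It is positive in the gaps, and $\Phi'<0$ there, since each factor has negative logarithmic derivative. In every gap $l\ge1$ it decreases from $+\infty$ to $0$, and so it takes each positive value exactly once. In gap $0$ it is less than $1$, and for $x\ge0$ the function $f$ is increasing. Therefore $n(y^2,a)=\nu(y)+O(1)$ for every $a\ge0$.

It follows that parts (i) and (ii) of Proposition \ref{constr} hold for every such product. It remains to choose the intervals.

\subsection{Proof of Proposition \ref{constr}}

List the pairs $(l,j)$ with $l\in S_j$ in lexicographic order as $(l_1,j_1),(l_2,j_2),\dots$. For any product as above, the \textit{$k$-th marked point} is the $a_{j_k}$-point of $\Phi$ in gap $l_k$. The marked points increase with $k$. We shall pair each of them by means of one very short interval.

Start with $I_0=[1,\frac32]$. At stage $k$ we have intervals $I_0,\dots,I_k$, their product $\Phi_k$, the rational function $\rho_k(y)=\Phi_k(y+1)/\Phi_k(y)$, and points $p_1,\dots,p_k$. They satisfy the following conditions.
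\begin{enumerate}
\item[(A$_k$)] The sets $I_h+\mathbb Z$, $0\le h\le k$, are pairwise disjoint. For $1\le h\le k$, the point $p_h$ lies in gap $l_h$, and $\beta_{h-1}<p_h+1<\alpha_h$.
\item[(B$_k$)] $\Phi_k(p_h)=a_{j_h}$ and $\rho_k(p_h)=1$ for $1\le h\le k$. These $2k$ equations have non-singular Jacobian with respect to $(p_h,\alpha_h)_{1\le h\le k}$, the lengths of the intervals being held fixed.
\item[(C$_k$)] The $(k+1)$-th marked point $p^*$ of $\Phi_k$ satisfies $p^*>\beta_k-1$.
\end{enumerate}
These conditions hold for $k=0$. Note that (A$_k$) is an open condition.

\textit{The inductive step.} By (C$_k$) and \eqref{ratio}, we have $\rho_k(p^*)>1$ and $p^*>p_h$ for all $h\le k$. Moreover, $p^*$ lies in none of the sets $I_h+\mathbb Z$. Indeed, it lies in a gap, and it lies to the right of every $I_h-1$.

Introduce new unknowns $p,\xi$ and a parameter $\delta$, and put
\[
\alpha=p+1+\delta\xi,\qquad\beta=\alpha+\delta,\qquad I_{k+1}=[\alpha,\beta],\qquad p_{k+1}=p.
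\]
By \eqref{ratio}, the equation $\rho_{k+1}(p)=1$ reads
\[
\rho_k(p)\,\frac\xi{\xi+1}\cdot\frac{\beta+p}{\alpha+p}=1.
\]
In the other $2k+1$ equations of (B$_{k+1}$), the new factor is analytic in all the variables near $\delta=0$, and it equals $1$ at $\delta=0$. So at $\delta=0$ the system consists of the old equations together with
\[
\Phi_k(p)=a_{j_{k+1}},\qquad\rho_k(p)\frac\xi{\xi+1}=1.
\]
It is solved by the old parameters, $p=p^*$ and $\xi=1/(\rho_k(p^*)-1)>0$. The Jacobian there is block triangular. Its diagonal blocks are the old Jacobian, $\Phi_k'(p^*)$ and $\rho_k(p^*)/(\xi+1)^2$, so it is non-singular.

By the implicit function theorem, for all small $\delta>0$ there is a solution with non-singular Jacobian, and it tends to the one above as $\delta\to0$. For $\delta>0$, the change of variables $(p,\xi)\mapsto(p,\alpha)$ is invertible. This gives (B$_{k+1}$).

The new interval lies to the right of $p+1$ and shrinks to $p^*+1$. So it does not affect the gap numbers of $p_1,\dots,p_{k+1}$, and (A$_{k+1}$) holds for small $\delta$.

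Finally, the interval $(p,\beta-1]$ shrinks to $p^*$. On it $\Phi_{k+1}$ is less than $a_{j_{k+1}}$ and uniformly close to that value. So for small $\delta$ it contains no $a_j$-point for any $j$, which gives (C$_{k+1}$).

\textit{Passage to the limit.} After stage $k$, choose $0<\varepsilon_k\le1$ such that (A$_k$) persists when each parameter moves by at most $\varepsilon_k$. At stage $k$, take $\delta\le2^{-k}$ so small that the earlier parameters move by at most $2^{-k}\min_{h<k}\varepsilon_h$. Then every parameter converges, and the limits satisfy all the conditions (A$_k$).

The limiting $\alpha_k$ tend to infinity. Otherwise they would increase to some $A<\infty$, and then $p_k<A-1$ for all $k$. Only finitely many intervals $I_h+m$ with $m\ge0$ would begin to the left of $A-1$. So the $l_k$ would be bounded, which is false.

By \eqref{small}, $\Phi_k$ converges to the limiting product $\Phi$, locally uniformly away from the poles of $\Phi$. By (A$_h$), both $p_h$ and $p_h+1$ lie in gaps. Hence
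\[
\Phi(p_h)=\Phi(p_h+1)=a_{j_h}\qquad(h\ge1).
\]
Thus every marked point is paired, and (iii) follows. Since $\Phi(0)=1$ and $\Phi(1)=0$, the function $\Phi$ is not $1$-periodic. So $f\notin\ker\D_\W$.

To prove (iv), observe that $\Pi_{I_k}$ has exactly one pole in $(y,y+1]$ if $\beta_k\le y+1$, and none otherwise. The numbers $\beta_k$ and $p_k+1$ interlace. Therefore
\[
\nu(y+1)-\nu(y)=\#\{k:p_k\le y\}+O(1)=\sum_jS_j(\nu(y))+O(1).\tag*{\qed}
\]

\subsection{Proof of Theorem \ref{sharp}}

(i) Put $\lambda=e^\tau$. Choose an integer $s\ge\lambda-1$, and let $\theta=(\lambda-1)/s\in(0,1]$. Choose the sets $S_j$ so that $S_j(n)=\lfloor\theta n\rfloor$. Then $\nu(y+1)=\lambda\nu(y)+O(1)$. Since $\nu(y)\to\infty$, this gives $\nu(y)\asymp\lambda^y$, and so
\[
T(r,f)\asymp\lambda^{\sqrt r}/\sqrt r.
\]
By parts (i) and (iii) of Proposition \ref{constr}, the integrated counting function of the paired $a_j$-points is at least $\theta T(r,f)-O(\ln r)$. Hence $\vartheta_\W(a_j,f)$ and $\Theta_\W(a_j,f)$ are both at least $\theta$. In the same way, both are at least $1$ at $0$ and at $\infty$. So both sums are at least $2+s\theta=1+\lambda$. Equality for the first sum follows from \eqref{D1}.

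(ii) Take $s=q-2$ and $\lambda=q-1$ in the preceding construction. Then $\theta=1$, so $0,\infty,a_1,\dots,a_{q-2}$ are all Wilson exceptional values. The bound on $m(r,a)$ is Proposition \ref{constr}(i).

(iii) Take $s=1$, $a_1=2$ and $S_1(n)=\lfloor n^\gamma\rfloor$, where $\gamma=1-\frac1{2\sigma}\in(0,1)$. Then $\nu(y+1)-\nu(y)=\nu(y)^\gamma+O(1)$, and so
\[
\nu(y+1)^{1-\gamma}-\nu(y)^{1-\gamma}\to1-\gamma.
\]
Hence $\nu(y)\asymp y^{2\sigma}$ and $T(r,f)\asymp r^\sigma$. For large $r$, the number of paired $2$-points in $|x|\le r$ is at least a positive multiple of $r^{\sigma-\frac12}$. Consequently $T(r,f)-\NW(r,2)\ge c\,r^{\sigma-\frac12}$, while $\NW(r,0)=\NW(r,\infty)=0$. \qed

\section{Discussion}\label{sec:disc}

In \S\S\ref{sec:log}--\ref{sec:proofs}, the evenness of $F$ served only to compare the Wilson counting functions with the zeros of $W$ in \eqref{count}. For an ordinary shift by $c\ne0$, take $F(z)=f(-icz)$, and count an $a$-point $z$ by the order of the zero of $F(z+i)-F(z)$ there, or of $1/F(z+i)-1/F(z)$ if $a=\infty$. The analogue of \eqref{count} is then immediate. Thus Theorem \ref{defect} also holds for the shift, with
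\[
\tau=|c|\liminf_{r\to\infty}\frac{\ln T(r,f)}r.
\]
In particular, a transcendental meromorphic function with $\tau\le\frac14$ is $c$-periodic if three of its preimages are forward invariant under $z\mapsto z+c$, counting multiplicities.

Two questions are not settled here. The first is whether the term $\min\{2,5\sinh(\tau/2)\}$ can be dropped from \eqref{D2}. We have shown that the supremum of $\sum\Theta_\W$ is at least $1+e^\tau$. This determines the order of its excess over $2$ as $\tau\to0$, and determines the supremum up to an additive constant $2$ for all $\tau$. It does not give the exact value. Accordingly, for three exceptional values that may be deficient, the threshold in Picard's Theorem is located only in the interval $[\frac14,\ln2]$.

The second question is whether the factor $\ln L$ in \eqref{E1}, which disappears on average, is needed at individual radii.

\end{document}
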